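\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\SRev}{\textnormal{\textsc{SRev}}}
\newcommand{\BdcRev}{\textnormal{\textsc{BdcRev}}}

\title{A Short Proof of the Guarantee for Bundling\\ under Production Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm with production costs sells several items to a customer whose valuations are additive and independent. Ma and Simchi-Levi (2021) proved that the firm can earn $1/5.2$ of the optimal profit by either selling the items individually or using Pure Bundling with Disposal for Cost. We give a self-contained proof of their theorem in about one page, with the constant $1/5$.

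We first charge the customer's favorite item to individual sales, in a standard way. We then observe that if the other items are worth more than $2t$ in total, a running sum of the items must climb by more than $t$ on two separate occasions. By independence, the probability of this is at most the square of the probability that the bundle sells at margin $t$. Integrating over $t$ finishes the proof.
\end{abstract}

\section{Introduction}

We consider a monopolist who has $n$ items, each with a production cost, and one customer whose valuations for the items are drawn independently from known distributions. The most profitable way to sell may involve infinitely many lotteries, so one would like to know how much is lost by using a simple pricing scheme.

One such scheme is \textit{Pure Components} (PC), which posts a price for each item. Another is \textit{Pure Bundling} (PB), which posts one price for the whole collection. PB is wasteful when costs are high, since it makes the firm produce items that the customer does not want. To repair this, \citet{MS21} introduced \textit{Pure Bundling with Disposal for Cost} (PBDC), under which a buyer of the bundle may hand back any item and be refunded its cost. For example, take two items that cost 2 each and are each valued at 0 or 4 with equal probability. PB earns at most 1. PBDC with a bundle price of 6 earns 2 whenever some item is valued at 4, which is $3/2$ in expectation.

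The main theorem of \citet[Theorem~3.2]{MS21} states that the better of PC and PBDC always earns at least $1/5.2$ times the profit of the optimal randomized mechanism. Their proof extends the core--tail decomposition to negative valuations. It then combines a variance bound, Cantelli's inequality, an inequality linking the core to the tail, and a numerical case analysis. In this paper we show that none of these steps is needed.

\subsection{Outline of Theoretical Results}

Our result is that the optimal profit is at most the profit of PC plus four times the profit of PBDC (Theorem~\ref{thm:main}). It holds for all costs and all independent valuations. The proof rests on two lemmas.

The first lemma shows that PC pays for the customer's favorite item (see Section~\ref{sec:favorite}). What remains is $N$, the welfare of all the other items. Without costs, this reduction is due to \citet{CDW16}, who obtained it by duality. We derive it directly, by fixing all valuations but one as in \citet{HN17} and applying the single-item argument of \citet{Mye81}. Costs add no work to this derivation.

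The second lemma takes the place of all further analysis (see Section~\ref{sec:twice}). With $w$ denoting the welfare of all the items, it says that
\[
\bP[N>2t]\le\bP[w>t]^2 .
\]
Its proof is the classical first-passage argument behind the inequality of \citet{HJ74} \citep[see also][Chapter~6]{LT91}, and we claim no novelty for it as a fact of probability. Our contribution is the observation that it bounds $\bE[N]$ by the profit of bundling in a single step, which to our knowledge has not been made before.

\subsection{Further Related Work}

The papers below are all stated for items without costs, where PBDC is the same as PB. Building on \citet{HN17} and the core--tail decomposition of \citet{LY13}, \citet{BILW20} showed that the better of PC and PB earns $1/6$ of the optimum. \citet{CDW16} recovered this constant by splitting $N$ into a core and a tail, and \citet{CDGM19} refined their analysis to $1/5.382$. No guarantee above $1/2$ is possible \citep{Rub16}.

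Three recent papers go beyond $1/5.2$. \citet{CGJ26} obtain $1/3.52$. They start from the same quantity $\bE[N]$ as we do, bound it by a sum of capped valuations, and solve two extremal problems for the second moment of that sum. \citet{GH26} obtain $1/2.5$ from a Lagrangian dual of a discretized nonlinear program, followed by estimates on tail integrals. They also lower the upper bound to $1/2.19$.

The simplest earlier proofs we know are those of \citet{Hua26}, who obtains $1/3$ by ironing revenue curves and $1/2.645$ by using cumulative entropy. Both proofs study the function ``total value minus utility'' of the mechanism, and bound its dispersion by a tensorization inequality. The dispersion is then subtracted from the mean, so the menu is first modified to make the function bounded, and a limit is taken at the end. Our proof shares two elementary facts with that paper, namely the single-item bound and the integral $\int_0^\infty\min\{1,1/t\}^2\,dt=2$. It needs no measure of dispersion, no tensorization, no modified menu and no limit, because it only adds up non-negative terms.

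For costless items, the constants in these three papers are better than ours. Our aim is a short route to the theorem of \citet{MS21}, with costs included.

\subsection{Preliminaries}

Item $i\in\{1,\ldots,n\}$ has cost $c_i\ge0$. The customer's valuation vector $x\in\bR^n_{\ge0}$ is drawn from a product distribution $D$. Given prices $P(S)$ for the subsets of items, with $P(\emptyset)=0$, she picks a set $S$ maximizing $\sum_{i\in S}x_i-P(S)$, and resolves ties as the firm prefers. The firm then earns $P(S)-\sum_{i\in S}c_i$. We use two pricing schemes.
\begin{enumerate}
\item \underline{Pure Components (PC)}: $P(S)=\sum_{i\in S}P_i$, for item prices $P_1,\ldots,P_n$.
\item \underline{Pure Bundling with Disposal for Cost (PBDC)}: $P(S)=P_0-\sum_{i\notin S}c_i$ for $S\ne\emptyset$, for a bundle price $P_0$.
\end{enumerate}

\begin{definition}
Write $z^+=\max\{z,0\}$. For given costs and $D$, let
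\begin{enumerate}
\item $v_i=(x_i-c_i)^+$ be the welfare of item $i$, and $w=\sum_iv_i$ the total welfare;
\item $N=w-\max_iv_i$ be the \textit{non-favorite welfare};
\item $\SRev(D)$ and $\BdcRev(D)$ be the suprema of the expected profits of PC and PBDC over their prices.
\end{enumerate}
\end{definition}

\section{Distribution-free Guarantee}\label{sec:guarantee}

We first define the benchmark and then state the guarantee. The proof is in Section~\ref{sec:proof}.

\begin{definition}
Let $D$ be supported on $\cX$. A \textit{mechanism} consists of measurable allocation probabilities $q:\cX\to[0,1]^n$ and payments $s:\cX\to\bR$ whose utility $u(x)=x\cdot q(x)-s(x)$ satisfies
\[
u(x)\ge x\cdot q(y)-s(y)\quad\text{and}\quad u(x)\ge0\qquad\text{for all }x,y\in\cX .
\]
Its profit at $x$ is $\pi(x)=s(x)-c\cdot q(x)$. The supremum of $\bE[\pi(x)]$ over all mechanisms is denoted by $\Rev(D)$.
\end{definition}

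\begin{theorem}\label{thm:main}
For all costs and every product distribution $D$,
\[
\Rev(D)\le\SRev(D)+4\cdot\BdcRev(D).
\]
In particular, the better of PC and PBDC has profit at least $\frac15\cdot\Rev(D)\ge\frac1{5.2}\cdot\Rev(D)$.
\end{theorem}

We make two remarks. First, the benchmark is exactly that of \citet{MS21}, so it allows lotteries, including those that allocate an item valued below its cost. Second, the valuations may have atoms, unbounded supports or infinite means.

\section{Proof of the 1/5-Guarantee from Section~\ref{sec:guarantee}}\label{sec:proof}

Write $B=\BdcRev(D)$. We may assume that $\SRev(D)$ and $B$ are finite. We begin by recording what the two schemes earn.

Let $r_i=\sup_{p>0}p\,\bP[x_i-c_i\ge p]$. Under PC, the price $c_i+p$ earns $p\,\bP[x_i-c_i\ge p]$ from item $i$, so $\sum_ir_i\le\SRev(D)$.

Under PBDC with $P_0=t+\sum_ic_i$, where $t>0$, each non-empty set is priced at its cost plus $t$. Every sale therefore earns $t$. A sale occurs whenever $w>t$, since the set $\{i:x_i>c_i\}$ then gives the customer surplus $w-t>0$. Hence
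\begin{equation}\label{eq:tail}
\bP[w>t]\le\min\{1,B/t\}\qquad\text{for all }t>0.
\end{equation}

\subsection{Charging the Favorite Item to PC}\label{sec:favorite}

Fix a mechanism, and let $\pi_i(x)=(x_i-c_i)q_i(x)-u(x)$. For every $i$,
\[
\pi(x)=\pi_i(x)+\sum_{j\ne i}(x_j-c_j)q_j(x)\le\pi_i(x)+w-v_i .
\]
Choosing an $i$ with the largest $v_i$ gives
\begin{equation}\label{eq:split}
\pi(x)\le\sum_{i=1}^n\pi_i(x)^++N .
\end{equation}

\begin{lemma}[Single Item]\label{lem:single}
For every item $i$, $\bE[\pi_i(x)^+]\le r_i$.
\end{lemma}

Once the other valuations are fixed, $\pi_i$ is the profit of a mechanism for item $i$ alone. Such a mechanism earns no more than a random posted price.

\begin{proof}
Extend $u$ to $\bR^n$ by $u(x)=\sup_{y\in\cX}(x\cdot q(y)-s(y))^+$. By the constraints on a mechanism, this leaves $u$ unchanged on $\cX$. Fix $x_{-i}$, and let $g(z)=u(c_i+z,x_{-i})\ge0$. Since $g$ is a supremum of affine functions with slopes in $[0,1]$, it is convex, and its right derivative $a$ is non-decreasing and right-continuous with values in $[0,1]$.

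Let $x\in\cX$ and $z=x_i-c_i$. If $z\le0$, then $\pi_i(x)\le0$. Suppose that $z>0$. The affine function given by $y=x$ touches $g$ from below at $z$, so $q_i(x)\le a(z)$. Also, $u(x)\ge g(z)-g(0)=\int_0^za(p)\,dp$. Therefore
\[
\pi_i(x)\le\int_0^z\big(a(z)-a(p)\big)\,dp=\int_{(0,z]}p\,da(p).
\]
The measure $da$ has mass at most 1 and depends only on $x_{-i}$, which is independent of $x_i$. Averaging over $x_i$ gives
\[
\bE[\pi_i(x)^+\mid x_{-i}]\le\int_{(0,\infty)}p\,\bP[x_i-c_i\ge p]\,da(p)\le r_i. \qedhere
\]
\end{proof}

\subsection{Charging the Other Items to PBDC}\label{sec:twice}

\begin{lemma}[Two Crossings]\label{lem:twice}
For every $t>0$, $\bP[N>2t]\le\bP[w>t]^2$.
\end{lemma}

Add up the items in order, and restart from zero as soon as the sum passes $t$. Only one item is responsible for the overshoot, so if $N>2t$, the sum must pass $t$ again.

\begin{proof}
Let $A_k$ be the event that $v_1+\dots+v_{k-1}\le t<v_1+\dots+v_k$. The events $A_1,\ldots,A_n$ partition $\{w>t\}$. If $N>2t$, then some $A_k$ occurs, and for that $k$,
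\[
v_{k+1}+\dots+v_n=(w-v_k)-(v_1+\dots+v_{k-1})\ge N-t>t .
\]
The sum on the left is independent of $A_k$ and is at most $w$. Thus
\[
\bP[N>2t]\le\sum_{k=1}^n\bP[A_k]\,\bP[v_{k+1}+\dots+v_n>t]\le\bP[w>t]^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:twice} and \eqref{eq:tail},
\[
\bE[N]=2\int_0^\infty\bP[N>2t]\,dt\le2\int_0^\infty\min\{1,B/t\}^2\,dt=4B .
\]
Taking expectations in \eqref{eq:split} and applying Lemma~\ref{lem:single}, we find that every mechanism has $\bE[\pi(x)]\le\sum_ir_i+4B\le\SRev(D)+4\cdot\BdcRev(D)$.
\end{proof}

\end{document}
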